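# All-Loop Consistency of the Loop Regularization Method for Gravity and Gauge Fields by Means of Anticommuting Coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The consistency of the loop regularization (LORE) method is studied at arbitrary loop order. Its string-mode regulators are identified with the modes of fields that depend on $N$ anticommuting coordinates with a Gaussian weight. This gives a local, two-derivative, gauge and diffeomorphism invariant action in four dimensions for gravity coupled to Yang–Mills and scalar fields. It has finitely many regulator fields, all massive. For $N\ge6$ every Feynman graph converges absolutely, whatever its number of loops, and the Slavnov–Taylor identities hold at finite regulator mass. No higher derivatives or preregularization are needed, and power divergences are kept. For gravity with neutral scalars and $N\ge 2n+4$, we prove that invariant local counterterms remove all divergences through $n$ loops and that the regulators decouple. In the electrical circuit picture, the regulator of a scalar graph is a power of its Ihara zeta function.

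## I. Introduction

A perturbative quantum field theory must be regularized before it can be renormalized, and it is hard to do this in four dimensions without damaging a gauge symmetry. Dimensional regularization [1] respects the symmetry, but it leaves four dimensions and discards power divergences. The ordinary Pauli–Villars method keeps them, but its mass terms break non-Abelian gauge invariance. Higher covariant derivatives leave one-loop graphs divergent and need further regulators [2], which can give wrong results if chosen carelessly [3]. For Yang–Mills theory, a combined scheme valid to all orders is the broken $SU(N_c|N_c)$ theory of Ref. [4]. At finite $N_c$ in four dimensions it still needs a preregulator. A BRST-invariant Pauli–Villars Lagrangian for QCD was proposed in Ref. [5].

Less is known for gravity. A covariant Pauli–Villars scheme exists at one loop [6], and such determinants have been combined with higher-derivative or quasi-local actions [7]. A nonlocal regulator can also be placed in the Schwinger–Dyson equations [8]. Closest to the present work, Kellett and Morris [9] proposed to obtain the regulators from gravity on a supermanifold, and analysed the free theory. This left open how to make all the regulators heavy and whether the interacting theory is finite.

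The LORE method of Wu [10] works in four dimensions and keeps power divergences. It has been applied to gravitational corrections to gauge couplings [11], and its one-loop consistency conditions were recently solved for wider families of regulators [12]. Huang and Wu [13] used the Bjorken–Drell circuit analogy to obtain factorization and subtraction theorems for scalar two-loop integrals, and two-loop tensor integrals were treated in Ref. [14]. In Ref. [13] each subdivergence needs an auxiliary scale $q_o^2$, chosen so that the harmful divergences cancel. The all-order problem was left open, and the lack of a Lagrangian for the regulators was identified as an obstacle.

We construct such a Lagrangian and use it to prove the following.

1. With six anticommuting coordinates, Einstein–Yang–Mills–scalar theory is ultraviolet finite at every loop order.
2. Its Slavnov–Taylor identities hold exactly at finite regulator mass.
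3. With $N\ge 2n+4$ coordinates, the divergences through $n$ loops are local and the regulators decouple. For gravity with neutral scalars, the counterterms are invariant terms and canonical transformations.

To our knowledge this is the first all-loop invariant regularization of gravity by a local two-derivative action with finitely many fields.

Several ingredients are borrowed. Anticommuting coordinates count as negative dimensions by the work of Parisi and Sourlas [15]. The use of a metric on field space as a Pauli–Villars mass term is known at one loop [16]. The locality proof follows the flow-equation method [17], and the last step uses the known BRST cohomology of gravity [18,19].

The paper is organized as follows. Section II rewrites the LORE regulators, and Sec. III gives the action. Sections IV, V and VI prove the three statements above. Section VII returns to the circuit analogy, and Sec. VIII applies the method to gravity at one loop. Section IX summarizes the procedure and Sec. X contains our conclusions. We work in Euclidean space.

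## II. The LORE Method and the Origin of Its String-Mode Regulators

At one loop, the LORE method replaces $k^2$ in an irreducible loop integral by $k^2+M_l^2$ and sums over $l=0,\dots,N$ with coefficients $c_l^N$, where

$$
M_l^2=\mu_s^2+lM^2,\qquad c_l^N=(-1)^l\binom Nl,\qquad \sum_l c_l^Ne^{-tM_l^2}=e^{-\mu_s^2t}\,(1-e^{-M^2t})^N. \tag{1}
$$

Here $\mu_s>0$ is an infrared cutoff, and $M$ is called $M_R$ in Refs. [10,13]. We keep $N$ finite and even, and remove the regulator by sending $M\to\infty$.

Let $\theta^a$, $a=1,\dots,N$, be anticommuting coordinates with left derivatives $\partial_a$. Let $\Omega_{ab}$ be antisymmetric, with $\Omega^{ab}\Omega_{bc}=\delta^a_c$, and write $\theta\cdot\theta'=\Omega_{ab}\theta^a\theta'^b$. Define

$$
\langle f\rangle=\frac{\int d^N\theta\,e^{M^2\theta\cdot\theta/2}f}{\int d^N\theta\,e^{M^2\theta\cdot\theta/2}},\qquad \hat\partial_a=\partial_a+M^2\Omega_{ab}\theta^b, \tag{2}
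$$

so that $\langle\hat\partial_af\rangle=0$. The Laplacian of this measure is

$$
\Delta=-\Omega^{ab}\hat\partial_a\partial_b=\Delta_0+M^2\theta^a\partial_a,\qquad \Delta_0=-\Omega^{ab}\partial_a\partial_b. \tag{3}
$$

It is symmetric for the pairing $\langle fg\rangle$. Since $[\Delta_0,\theta^a\partial_a]=2\Delta_0$, we have

$$\Delta=e^{\Delta_0/2M^2}\,(M^2\theta^a\partial_a)\,e^{-\Delta_0/2M^2}.$$

Hence $\Delta$ has eigenvalue $lM^2$ on a space of dimension $\binom Nl$ and Grassmann parity $(-1)^l$. Therefore

$$
\operatorname{str}F(\Delta)=\sum_l c_l^N\,F(lM^2). \tag{4}
$$

A superfield $\Phi(x,\theta)$ is thus a set of $2^N$ ordinary four-dimensional fields with exactly the masses and signs of Eq. (1). The mode $l=0$ is independent of $\theta$ and will be called *light*. The others are *heavy* and have $\langle\Phi\rangle=0$.

## III. Regularized Action for Gravity and Gauge Fields

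### A. The invariant action

The theory to be regularized has fields $\phi=(h_{\mu\nu},A_\mu,\varphi)$, with $g_{\mu\nu}=\delta_{\mu\nu}+h_{\mu\nu}$, and action

$$
S_0=\int d^4x\sqrt g\,\Big[-R+\tfrac14F_{\mu\nu}\cdot F^{\mu\nu}+\tfrac12D_\mu\varphi\cdot D^\mu\varphi+U(\varphi)\Big]. \tag{5}
$$

The gauge group is compact, possibly trivial, and $D_\mu=\partial_\mu+eA_\mu$. The potential is an invariant polynomial $U=\frac12m^2\varphi^2+O(\varphi^3)$ with $m^2\ge0$. The functional weight is $e^{-S/\hbar}$, where $\hbar=16\pi G_N$ counts loops.

A gauge parameter $\epsilon=(\xi^\mu,\omega)$ acts by

$$
\mathcal R_\phi\epsilon=\big(\mathcal L_\xi g,\ \mathcal L_\xi A+\partial\omega+e[A,\omega],\ \mathcal L_\xi\varphi-e\omega\varphi\big)\equiv\mathcal R_0\epsilon+T_\epsilon\phi. \tag{6}
$$

The algebra closes:

$$
T_{\epsilon_1}\mathcal R_\phi\epsilon_2-T_{\epsilon_2}\mathcal R_\phi\epsilon_1=\mathcal R_\phi[\epsilon_1,\epsilon_2], \tag{7}
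$$

with $[\epsilon_1,\epsilon_2]=([\xi_1,\xi_2],\ \xi_1\cdot\partial\omega_2-\xi_2\cdot\partial\omega_1-e[\omega_1,\omega_2])$. We need metrics on field variations $v=(v_{\mu\nu},v_\mu,v_\varphi)$ and on gauge parameters:

$$
G_\phi(v,v)=\int d^4x\sqrt g\,\Big[\tfrac12v_{\mu\nu}v^{\mu\nu}-\tfrac14(v^\mu_{\ \mu})^2+v_\mu\cdot v^\mu+v_\varphi\cdot v_\varphi\Big], \tag{8}
$$

$$
H_\phi(\epsilon,\epsilon)=\int d^4x\sqrt g\,\Big[g_{\mu\nu}\xi^\mu\xi^\nu+|\omega+\xi^\mu A_\mu|^2\Big]. \tag{9}
$$

They are invariant under $\delta\phi=\mathcal R_\phi\epsilon$, $\delta v=T_\epsilon v$ and $\delta\epsilon'=[\epsilon,\epsilon']$.

Now let $\phi$ and $\epsilon$ depend on $\theta$. Introduce odd superfields $B_a$ with values in the gauge algebra, transforming as $\delta B_a=\partial_a\epsilon+[\epsilon,B_a]$, and put

$$
D_a\phi=\partial_a\phi-\mathcal R_\phi B_a,\qquad \mathcal F_{ab}=\partial_aB_b+\partial_bB_a-[B_a,B_b]. \tag{10}
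$$

Equation (7) gives $\delta D_a\phi=T_\epsilon D_a\phi$, and the Jacobi identity gives $\delta\mathcal F_{ab}=[\epsilon,\mathcal F_{ab}]$. The regularized action is

$$
\boxed{\,S=\Big\langle S_0[\phi]+\tfrac12\Omega^{ab}G_\phi(D_a\phi,D_b\phi)-\tfrac14\Omega^{ac}\Omega^{bd}H_\phi(\mathcal F_{ab},\mathcal F_{cd})\Big\rangle\,} \tag{11}
$$

It is invariant under all $\theta$-dependent gauge transformations and diffeomorphisms of $x$. The coordinates $\theta$ are not transformed, so the Gaussian weight need not solve any field equation. The field $B_a$ supplies the Goldstone modes that make the heavy gravitons and gauge bosons massive.

### B. Gauge fixing and propagators

We use the antifield formalism [20], with the antibracket $(\cdot,\cdot)$ defined by the measure $\langle\int d^4x\,\cdot\,\rangle$. In general antifield formulae we suppress signs that depend only on ordering conventions.

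Let $c,\bar c$ be ghost superfields, let $\Phi=(\phi,B,c,\bar c)$, and let $s$ be the BRST operator on $\phi,B,c$. The sources conjugate to $\Phi$ are called $K$, the one conjugate to $\bar c$ being $\bar K$. To carry the infrared mass we add a constant odd parameter $\chi$ with conjugate $\chi^*$, neither of which is integrated over. Then

$$
\Sigma_*=S+\big\langle K\cdot s\Phi+\tfrac12H_0(\bar K,\bar K)\big\rangle+\mu_s^2\chi^* \tag{12}
$$

satisfies $(\Sigma_*,\Sigma_*)=0$. Apply the canonical transformation $U_\Psi$, which sends $K\to K+\delta\Psi/\delta\Phi$ and $\chi^*\to\chi^*+O$, with

$$
\begin{aligned}
\Psi&=\langle H_0(\bar c,f)\rangle+\chi O,\qquad f=\mathcal R_0^\dagger\phi-\Omega^{ab}\hat\partial_aB_b,\\
O&=\big\langle\tfrac12G_0(\phi,\phi)+\tfrac12\Omega^{ab}H_0(B_a,B_b)+H_0(\bar c,c)\big\rangle.
\end{aligned} \tag{13}
$$

The adjoint is taken with respect to $G_0$ and $H_0$, the metrics at $\phi=0$. The gauge-fixed action $\Sigma=U_\Psi\Sigma_*$ obeys $(\Sigma,\Sigma)=0$. At $\mu_s=\chi=0$ it is the usual BRST-invariant action with gauge function $f$.

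The Appendix shows that the quadratic part of $\Sigma$ at zero sources is

$$
\Big\langle\tfrac12G_0\big(\phi,(\mathcal Q+m^2)\phi\big)+\tfrac12\Omega^{ab}H_0\big(B_a,(\mathcal Q+M^2)B_b\big)+H_0(\bar c,\mathcal Qc)\Big\rangle,\qquad \mathcal Q=k^2+\mu_s^2+\Delta, \tag{14}
$$

where $m^2$ acts only on the scalars. So every original field and ghost has the spectrum (1), and all modes of $B_a$ are heavy.

### C. Dimension counting and the light sector

Assign dimensions as follows:

| Quantity | Dimension |
|---|---|
| $\theta$ | $-1$ |
| $\Phi$ | $0$ |
| $\partial_\mu,\ \partial_a,\ M,\ e,\ K,\ \chi$ | $1$ |
| $\mu_s^2$ and the coefficients of $U$ | $2$ |

Every term in the Lagrangian then has dimension 2, and the antibracket lowers the dimension by one. Explicit factors of $\theta$ occur only as $M^2\theta$. Hence a term of dimension $d$ contains at most $d$ derivatives, counting both $\partial_\mu$ and $\partial_a$.

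After integration by parts, each term of $\Sigma$ that contains $B$, its source or $\partial_a$ is at least quadratic in quantities that vanish on light configurations. The other terms have the form $\langle F[\Phi(\theta),K(\theta)]\rangle$. At a light configuration, their first variation in a heavy direction is proportional to $\langle\delta\Phi\rangle=0$. Thus no vertex has exactly one heavy leg, and **trees with light external legs have only light lines**.

The restriction $\Sigma_0$ of $\Sigma$ to light fields is the gauge-fixed action of the theory (5). We couple sources to light fields only. The Legendre transform of the connected functional is written $\Gamma=\sum_n\hbar^n\Gamma_n$, with $\Gamma_0=\Sigma_0$. Field-independent terms are dropped.

## IV. Treatment of Overlapping Divergences at All Loop Orders

As in any Pauli–Villars scheme, the finite sum over modes is performed at fixed loop momenta. Here this means that the $\theta$ integrals are done first.

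Up to a constant tensor, each propagator is $(k^2+\kappa^2+\Delta)^{-1}$ with $\kappa^2>0$. Any operator on the Grassmann algebra is a differential operator of order at most $N$, so we may write

$$
(k^2+\kappa^2+\Delta)^{-1}=\sum_{|\alpha|\le N}p_\alpha(k,\theta)\,\partial^\alpha,\qquad |p_\alpha|\le C\,(1+|k|)^{-2-|\alpha|}. \tag{15}
$$

Here $\partial^\alpha$ is a product of $|\alpha|$ derivatives $\partial_a$, and the bound applies to each coefficient of the polynomial $p_\alpha$. To prove it, expand for large $k$ in the convergent series $\sum_r(-\Delta)^r(k^2+\kappa^2)^{-r-1}$. Since $\Delta^r$ has order at most $2r$, only $r\ge|\alpha|/2$ contributes to $p_\alpha$. For bounded $k$ the estimate is trivial. Derivatives with respect to momenta and masses satisfy the same bound.

Take any graph. Choose one term $\alpha_i$ of Eq. (15) on each line $i$ and one monomial at each vertex. Let the vertices put $s_i$ derivatives $\partial_a$ and $\tau_i$ derivatives $\partial_\mu$ on the ends of line $i$.

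If the line joins $v$ and $v'$, its $\theta$ kernel is obtained by applying at most $|\alpha_i|+s_i$ derivatives to $\prod_a(\theta_v-\theta_{v'})^a$ and multiplying by functions of $\theta$. Each of its terms therefore contains at least $N-|\alpha_i|-s_i$ factors $(\theta_v-\theta_{v'})^a$.

Now let $\gamma$ be any connected subgraph with $I_\gamma$ lines, $V_\gamma$ vertices and $L_\gamma=I_\gamma-V_\gamma+1\ge1$ loops. The coordinate differences along its lines span a space of dimension $N(V_\gamma-1)$. A product of more than this number of them vanishes. Hence the chosen term is zero unless

$$
\sum_{i\in\gamma}(|\alpha_i|+s_i)\ge NL_\gamma\qquad\text{for every }\gamma. \tag{16}
$$

This holds for all subgraphs at once, however they overlap.

A surviving term is bounded by a constant times $\prod_i(1+|k_i|)^{\tau_i-2-|\alpha_i|}$. Let $d_v$ be the total number of derivatives at $v$, so that $\sum_{i\in\gamma}(s_i+\tau_i)\le\sum_{v\in\gamma}d_v$. By Eq. (16), the degree of divergence of this majorant on $\gamma$ satisfies

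$$
\omega(\gamma)=4L_\gamma+\sum_{i\in\gamma}(\tau_i-2-|\alpha_i|)\ \le\ 2-(N-2)L_\gamma+\sum_{v\in\gamma}(d_v-2). \tag{17}
$$

By Weinberg's theorem [21], the majorant is integrable if $\omega(\gamma)<0$ for every $\gamma$.

For $\Sigma$ we have $d_v\le2$, so $N\ge6$ gives $\omega\le-2$. Suppose the action also contains terms of order $\hbar^j$ with $d_v\le2j+2$. In a graph of total order at most $n$ we have $L_\gamma+\sum_{v\in\gamma}j_v\le n$, and so $\omega\le2n+2-NL_\gamma$. We have proved the following.

***Convergence Theorem.*** *For $N\ge6$, every graph of $\Sigma$ converges absolutely, for any number of loops and any light or heavy external legs. If local terms of order $\hbar^j$ with at most $2j+2$ derivatives are added, the same holds through order $\hbar^n$ for $N\ge2n+4$. In both cases $\omega\le-2$ for all subgraphs, and the amplitudes are smooth in the external momenta and parameters.*

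The proof is unchanged if the integrand is multiplied by bounded $\theta$-independent functions of the momenta. It is also unchanged if the propagators are altered smoothly on a bounded set of momenta.

## V. Slavnov–Taylor Identities at Finite Regulator Mass

Let $\Sigma$ now denote either the action of Sec. III with $N\ge6$, or a solution of the master equation that also contains local terms of order $\hbar^j$ and dimension $2j+2$. In the second case take $N\ge2n+4$ and work through order $\hbar^n$.

Write $\Sigma=\frac12\Phi C^{-1}\Phi+V$ and $Q=\delta\Sigma/\delta K$. Let $\eta(k)$ be smooth and rotation invariant, equal to 1 for $|k|\le1$ and to 0 for $|k|\ge2$. For the purpose of the proof, replace $C$ by $\eta_0C$ with $\eta_0=\eta(k/\Lambda_0)$. All momentum integrals are then compactly supported, and Gaussian integration by parts gives

$$
\mathbb E\Big[\Big(Q\cdot C^{-1}\Phi+Q\cdot\eta_0\Big(\frac{\delta V}{\delta\Phi}-J\Big)-\hbar\operatorname{Str}\eta_0\frac{\delta Q}{\delta\Phi}\Big)e^{(J\cdot\Phi-V)/\hbar}\Big]=0. \tag{18}
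$$

The last term is the Jacobian of the BRST transformation, and it vanishes identically. Indeed, at order $\hbar^j$ the operator $\delta Q/\delta\Phi$ has at most $2j+1<N$ derivatives $\partial_a$. Its kernel therefore contains a factor $\theta-\theta'$ and vanishes on the diagonal.

The first two terms insert a vertex with at most one derivative more than those of the action. This raises the bound on $\omega$ from $-2$ to $-1$. The majorants of Sec. IV are independent of $\Lambda_0$, so dominated convergence allows $\Lambda_0\to\infty$.

In the limit the insertion is $Q\cdot\delta\Sigma/\delta\Phi-Q\cdot J$. By the master equation, the first part equals $-\mu_s^2\,\partial\Sigma/\partial\chi$. For light $J$, the second part is a derivative with respect to the light sources $K$. A Legendre transformation then gives the following result.

***Invariance Theorem.*** *Under the conditions above, for every finite $M$,*

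$$
\tfrac12(\Gamma,\Gamma)=\frac{\delta\Gamma}{\delta K}\cdot\frac{\delta\Gamma}{\delta\Phi}+\mu_s^2\frac{\partial\Gamma}{\partial\chi}=0. \tag{19}
$$

This is the Slavnov–Taylor identity of the original theory. The second term is the classical variation of the infrared mass. The ultraviolet regulator contributes no breaking term.

## VI. Subtraction of Divergences and Decoupling of the Regulators

Fix $n$ and $N\ge2n+4$. Measure $M$ in units of a fixed renormalization scale, and let $M\ge1$.

Call a term of order $\hbar^j$ *admissible* if it is a local, Poincaré-invariant functional of the superfields and sources with ghost number zero and dimension $2j+2$. It must be independent of $\chi^*$ and polynomial in $M$, $\ln M$, $M^2\theta$ and the parameters. It may be a power series in the fields. We take the action to be $\Sigma$ plus admissible terms.

### A. Locality

For $0<\Lambda\le M$, multiply each light propagator by $1-\eta(k/\Lambda)$ and leave the heavy propagators unchanged. Let $\mathcal V^\Lambda$ generate the connected amputated graphs with light legs. A derivative with respect to $\Lambda$ cuts one light line, so

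$$
\partial_\Lambda\mathcal V=\frac\hbar2\,\dot C\cdot\frac{\delta^2\mathcal V}{\delta\Phi\,\delta\Phi}-\frac12\,\frac{\delta\mathcal V}{\delta\Phi}\cdot\dot C\cdot\frac{\delta\mathcal V}{\delta\Phi}. \tag{20}
$$

Only light fields occur in this equation. The kernel $\dot C$ is independent of $M$, is supported in $\Lambda\le|k|\le2\Lambda$, and has dimension $-3$.

Let $\mathcal V_{r,E}(z)$ be a vertex function of order $\hbar^r$. The index $E$ counts field legs once and source legs ($K$ or $\chi$) twice. The variables $z$ are the independent momenta, $e$, $\mu_s^2$ and the coefficients of $U$. Write $\partial^w$ for a derivative in $z$ of total dimension $|w|$. By the Convergence Theorem and dimensional analysis,

$$
\mathcal V_{r,E}=\sum_j(\ln M)^jF_j(z,\Lambda,M). \tag{21}
$$

The $F_j$ are smooth, including at $\mu_s=m=0$. They are homogeneous of degree $D=2r+2-n_s$, where $n_s$ is the number of source legs.

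We shall choose the counterterms so that

$$
|\partial^w\mathcal V_{r,E}|\le\Lambda^{D-|w|}\,\mathcal P,\qquad |\partial_M\partial^w\mathcal V_{r,E}|\le M^{-2}\Lambda^{D-|w|+1}\,\mathcal P. \tag{22}
$$

These bounds are to hold on every region of $z$ that is bounded in units of $\Lambda$, with $\mu_s^2,m^2\ge0$. The symbol $\mathcal P$ denotes a polynomial in $|\ln\Lambda|$ and $\ln M$, which may depend on $r$, $E$, $w$ and the region.

At $\Lambda=M$ the bounds follow from Eq. (21). At $r=0$ they hold for all $\Lambda$, because trees have only light lines and do not depend on $M$.

Assume the bounds for $r<n$, and proceed at order $n$ by induction on $E$. The first term of Eq. (20) has order $n-1$. The second is a sum of products with $r_1+r_2=n$ and $E_1+E_2=E+2$. Tree functions have $E\ge3$, so a factor of order $n$ has index less than $E$. The right-hand side is therefore already bounded, and

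$$
|\partial_\Lambda\partial^w\mathcal V_{n,E}|\le\Lambda^{D-|w|-1}\mathcal P,\qquad |\partial_\Lambda\partial_M\partial^w\mathcal V_{n,E}|\le M^{-2}\Lambda^{D-|w|}\mathcal P. \tag{23}
$$

**(i) The case $|w|>D$.** Integrating Eq. (23) from $M$ down to $\Lambda$ gives Eq. (22).

**(ii) The case $\delta=D-|w|\ge0$ at $z=0$.** Put $a(\Lambda,M)=\partial^w\mathcal V_{n,E}(0)$. By Eq. (23), $\partial_Ma$ has a limit $b(M)$ as $\Lambda\to0$. By Eq. (21),

$$\partial_Ma=M^{\delta-1}\sum_j(\ln M)^j\,g_j(\Lambda/M).$$

Evaluate this at finitely many distinct $M$ with the same $\Lambda/M$, and invert the Vandermonde matrix. This shows that each $g_j$ has a limit at zero. Hence $b$ is $M^{\delta-1}$ times a polynomial in $\ln M$.

If $\delta=0$, put $x(M)=\int_1^Mb$. If $\delta\ge1$, the same argument shows that $x(M)=\lim_{\Lambda\to0}a$ exists and is $M^\delta$ times a polynomial in $\ln M$, with $x'=b$. In both cases subtract the local vertex $x(M)z^w/w!$.

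After subtraction, $\partial_Ma$ vanishes at $\Lambda=0$. Integrating Eq. (23) upwards gives the second bound in Eq. (22). The first bound follows by integrating upwards from 0 if $\delta\ge1$, and downwards from $M$ if $\delta=0$.

**(iii) The case $|w|\le D$ at general $z$.** Taylor's formula and descending induction on $|w|$ extend the bounds from $z=0$ to the whole region. This completes the induction.

The subtracted vertices form a local functional of the light fields and sources, of dimension $2n+2$:

$$
X_n=\sum_{\substack{k,j\ge0\\(k,j)\ne(0,0)}}M^k(\ln M)^j\,X_{kj}. \tag{24}
$$

An order-$n$ counterterm enters $\mathcal V_n$ only through trees whose other vertices come from $\Sigma$. By Sec. III C their lines are light. Thus **any** admissible term whose restriction to light fields is $-X_n$ performs the subtraction, and it changes $\Gamma_n$ by $-X_n$.

Such trees do not affect Taylor coefficients at $z=0$ unless they consist of a single vertex, since the cut-off light propagator vanishes near $k=0$. All other graphs contain at most $n$ counterterm vertices. The range of $j$ in Eq. (24) is therefore bounded independently of $E$.

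At $\Lambda=1$, Eq. (22) shows that $\mathcal V$ converges as $M\to\infty$, locally uniformly in $z$. The full Green functions are finite sums of graphs built from these vertices and the compactly supported propagators $\eta(k)/(k^2+m^2+\mu_s^2)$. They converge too.

Integrating the second bound in Eq. (22) from $M=\Lambda$ to infinity shows that the limit satisfies the first bound for $\Lambda\ge1$, with logarithms of $\Lambda$ only. It therefore solves Eq. (20), and its derivatives with $|w|>D$ vanish as $\Lambda\to\infty$. By induction on $(r,E)$, such a solution is fixed by its Taylor coefficients with $|w|\le D$ at $\Lambda=1$. These are the renormalization conditions, so the limit retains no other trace of the heavy fields.

***Locality Theorem.*** *For $N\ge2n+4$, once the lower orders have been subtracted, the divergence of $\Gamma_n$ is the local functional (24). After its subtraction, $\Gamma_n$ converges with error $O(M^{-1}\ln^cM)$ for some $c$. The limit depends on the regulator only through the renormalization conditions.*

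### B. Invariance of the counterterms

Suppose the action $\Sigma^{(n-1)}$, which contains the lower-order counterterms, satisfies the master equation. Equation (19) gives

$$2(\Sigma_0,\Gamma_n)=-\sum_{0<r<n}(\Gamma_r,\Gamma_{n-r}).$$

The right-hand side converges as $M\to\infty$, and so does $\Gamma_n-X_n$. The growing monomials in Eq. (24) are independent, so $(\Sigma_0,X_{kj})=0$.

We now use a theorem of Barnich, Brandt and Henneaux [18]. For four-dimensional gravity with matter and a semisimple or trivial gauge group, every BRST-closed local functional of ghost number zero is, up to an exact term, the integral of an invariant density. That density is built from the metric, the curvatures, the matter fields and their covariant derivatives. We use the theorem for Poincaré-invariant power series in the fields, as in Ref. [19].

What we need is the decomposition

$$
-X_n=I_n[\phi]+(\Sigma_0,Y_n), \tag{25}
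$$

with $I_n$ invariant, $Y_n$ local of ghost number $-1$, and both polynomial in the parameters.

For a trivial gauge group this follows from the cited theorem in three steps:

1. After undoing $U_\Psi$, the pairs $(\bar c,\bar K)$ and $(\chi,\mu_s^2)$ are BRST doublets and drop out of the cohomology.
2. At $U=0$ the differential is homogeneous in dimension. So $I_n$ and $Y_n$ may be taken of dimensions $2n+2$ and $2n+1$.
3. The dependence on $U$ is restored by induction on the degree in its coefficients. The lowest-degree part of a closed functional is closed at $U=0$, and every invariant $I$ stays closed at $U\ne0$. The induction ends because the dimension is bounded.

Lift $I_j$ and $Y_j$ to superfields by evaluating them pointwise in $\theta$ and averaging. Define

$$
\Sigma^{(n)}=U_n\cdots U_1U_\Psi\Big(\Sigma_*+\sum_{j\le n}\hbar^j\langle I_j\rangle\Big),\qquad U_j=\exp\big[\hbar^j(\,\cdot\,,\langle Y_j\rangle)\big]. \tag{26}
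$$

Each $\langle I_j\rangle$ is invariant under $\theta$-dependent transformations, and each $U_j$ is canonical. So $\Sigma^{(n)}$ satisfies the master equation, and all its counterterms are admissible.

It differs from $\Sigma^{(n-1)}$ first at order $\hbar^n$, by $\langle I_n\rangle+(\Sigma,\langle Y_n\rangle)$. On light fields this equals $-X_n$, which closes the induction.

***Subtraction Theorem.*** *For Einstein gravity with neutral scalars and $N\ge2n+4$, the action (26) gives vertex functions that satisfy the Slavnov–Taylor identity at every $M$ and converge as $M\to\infty$, through $n$ loops. No symmetry-restoring counterterm is needed.*

With Yang–Mills fields present, the same proof applies whenever Eq. (25) holds with polynomial dependence on $e$. Reference [18] treats a semisimple group at fixed $e\ne0$, but we have not shown regularity at $e=0$. In that case the Subtraction Theorem is conditional. The other theorems are not.

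## VII. The Regulator in the Electrical Circuit Analogy

Consider a flat-space scalar graph $\mathcal G$. Its vertices contain no $\partial_a$. Give line $i$ a Schwinger parameter $t_i$, which is its resistance, and put $q_i=e^{-M^2t_i}$. The kernel of $e^{-t\Delta}$ with respect to $\langle\cdot\rangle$ is the Mehler kernel

$$
(1-q^2)^{N/2}\exp\Big\{\frac{M^2}{2(1-q^2)}\big[q^2(\theta\cdot\theta+\theta'\cdot\theta')-2q\,\theta\cdot\theta'\big]\Big\}. \tag{27}
$$

This formula factorizes over pairs of coordinates, and for $N=2$ it follows by summing over the four eigenfunctions.

The $\theta$ integrals are Gaussian. They multiply the usual parametric integrand by

$$
\mathcal W_{\mathcal G}=\Big[\prod_i(1-q_i^2)\,\det\mathsf Y\Big]^{N/2},\qquad y^T\mathsf Yy=\sum_vy_v^2+\sum_{i=(v,v')}\frac{q_i^2(y_v^2+y_{v'}^2)-2q_iy_vy_{v'}}{1-q_i^2}. \tag{28}
$$

By the weighted Ihara–Bass formula [22], the bracket is the reciprocal of the Ihara zeta function of $\mathcal G$. A Mehler-kernel representation of this function also appears in Ref. [23]. As a formal series in the $q_i$,

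$$
\mathcal W_{\mathcal G}=\prod_{C}\big(1-e^{-M^2t_C}\big)^N. \tag{29}
$$

The product runs over the primitive, non-backtracking, unoriented closed paths, and $t_C$ is the total resistance along $C$. Thus every closed path of the circuit receives the one-loop LORE factor (1).

Setting $q_i=0$ deletes line $i$ from Eq. (28), and $\mathcal W_{\mathcal G}$ is a polynomial in the $q_i$. This gives the following.

***Factorization Theorem.*** *Let $\gamma$ be any subgraph. Up to terms of order $e^{-M^2t_i}$ for lines $i\notin\gamma$, the regulator $\mathcal W_{\mathcal G}$ equals the product of the regulators of the connected components of $\gamma$.*

For the $\alpha\beta\gamma$ integral of Ref. [13], with exponents $\alpha_i$, Eq. (28) gives

$$
\begin{aligned}
I^R_{\alpha\beta\gamma}&=\frac1{(16\pi^2)^2}\int_0^\infty\prod_{i=1}^3\frac{dt_i\,t_i^{\alpha_i-1}e^{-t_i(m_i^2+\mu_s^2)}}{\Gamma(\alpha_i)}\;\frac{e^{-p^2t_1t_2t_3/\mathcal U}}{\mathcal U^2}\;\mathcal W,\\
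\mathcal W&=\big[(1-q_1q_2-q_2q_3-q_3q_1)^2-4q_1^2q_2^2q_3^2\big]^{N/2},
\end{aligned} \tag{30}
$$

where $\mathcal U=t_1t_2+t_2t_3+t_3t_1$. The weight vanishes whenever two resistances vanish. These are precisely the three singular regions of parameter space found in Ref. [13]. At $q_2=0$ it reduces to the one-loop factor $(1-q_1q_3)^N$. No auxiliary scale $q_o^2$ is needed.

## VIII. Application to Einstein Gravity at One-Loop Order

Expand around a light background $\bar\phi$, and use $\mathcal R_{\bar\phi}$, $G_{\bar\phi}$ and $H_{\bar\phi}$ in the gauge fixing. The calculation in the Appendix is unchanged. It gives the operators

$$\mathcal D=G^{-1}S_0''+\mathcal R\mathcal R^\dagger,\qquad \mathcal D'=\mathcal R^\dagger\mathcal R.$$

Ultralocal determinants cancel because $\operatorname{str}1=0$. With $q=e^{-M^2t}$, Eq. (4) gives

$$
\Gamma_1=-\frac12\int_0^\infty\frac{dt}t\,e^{-\mu_s^2t}(1-q)^N\Big[\operatorname{Tr}e^{-t\mathcal D}-(2+Nq)\operatorname{Tr}e^{-t\mathcal D'}\Big]. \tag{31}
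$$

Apart from the term $Nq$, which comes from $B_a$, this is the LORE prescription. That term is exponentially small for $t\gg M^{-2}$, so it produces no logarithm of $M$. The logarithmic divergence is therefore the standard one, and the difficulty found in Ref. [3] does not occur.

For pure gravity, write $\operatorname{Tr}e^{-t\mathcal D}\sim(4\pi t)^{-2}\int\sqrt g\,(b_0+b_1t+\cdots)$. The standard coefficients [24] are $b_0=10$, $b_1=-\frac{13}3R$ for $\mathcal D$, and $b_0=4$, $b_1=\frac53R$ for $\mathcal D'$. Omitting terms proportional to $\mu_s^2$, the power divergences are

$$
-\frac1{32\pi^2}\int d^4x\sqrt g\,\Big[(2J_2-4J_2')M^4-\tfrac13(23J_1+5J_1')M^2R\Big], \tag{32}
$$

where

$$J_s=\int_0^\infty\frac{dx}{x^{1+s}}(1-e^{-x})^N,\qquad J_s'=N\int_0^\infty\frac{dx}{x^{1+s}}\,e^{-x}(1-e^{-x})^N.$$

Both integrals are positive, so the quadratic divergence is present. Moreover, $J_1M^2=M^2\sum_lc_l^N\,l\ln l$ is the LORE scale $M_c^2$ at finite $N$.

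## IX. General Procedure

A calculation through $n$ loops proceeds as follows.

(i) Choose an even $N\ge2n+4$. If no higher-derivative counterterms are inserted, $N=6$ suffices at every order.

(ii) Read the Feynman rules from Eqs. (11)–(14), with light external legs.

(iii) Perform the $\theta$ integrals, and then the convergent four-dimensional momentum integrals. For flat-space scalar graphs, use Eq. (28).

(iv) Extract the terms that grow with $M$, and subtract them in the form (26).

## X. Conclusions and Remarks

The string-mode regulators of the LORE method are the spectrum of the local gauge theory (11). The two-loop factorization and subtraction theorems of Ref. [13] thereby have counterparts at every loop order, and the method extends to gravity with exact Slavnov–Taylor identities. All overlapping divergences are controlled by the single inequality (16).

The scope of these results is limited in the following ways.

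- The construction uses finite $N$ and is a new definition of the method beyond one loop. We make no claim about the multiloop limit $N\to\infty$, or about agreement of finite parts with Ref. [13].
- Gravity remains non-renormalizable. New invariants may appear at each order, which is why $N$ must grow with $n$ once counterterms are included.
- When Yang–Mills fields and gravity are both present, the invariant form (26) of the counterterms assumes that Eq. (25) is polynomial in $e$.
- The infrared limit $\mu_s\to0$ and fermionic matter have not been treated.

## Appendix: Useful Formulae for the Quadratic Action

Equation (2) implies, for $f$ of Grassmann parity $|f|$,

$$
\langle(\partial_af)g\rangle=-(-1)^{|f|}\langle f\,\hat\partial_ag\rangle,\qquad\{\partial_a,\hat\partial_b\}=M^2\Omega_{ba}.
$$

Put $u=\Omega^{ab}\hat\partial_aB_b$. At quadratic order,

$$
\big\langle\tfrac12\Omega^{ab}G_0(D_a\phi,D_b\phi)\big\rangle=\big\langle\tfrac12G_0(\phi,\Delta\phi)+H_0(\mathcal R_0^\dagger\phi,u)+\tfrac12\Omega^{ab}H_0(B_a,\mathcal R_0^\dagger\mathcal R_0B_b)\big\rangle.
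$$

For the curvature term, suppress $H_0$ and integrate by parts:

$$
\langle\Omega^{ac}\Omega^{bd}\mathcal F_{ab}\mathcal F_{cd}\rangle=2\big\langle\Omega^{ac}\Omega^{bd}B_b\,\hat\partial_a(\partial_cB_d+\partial_dB_c)\big\rangle=2\big\langle u^2-\Omega^{bd}B_b(\Delta+M^2)B_d\big\rangle.
$$

The last step uses the anticommutator above and $\langle u^2\rangle=-\langle\Omega^{bd}B_b\,\partial_du\rangle$. Adding $\frac12H_0(f,f)$, with $f=\mathcal R_0^\dagger\phi-u$, cancels both the mixed term and $u^2$. The linearized variation of $f$ is $(\mathcal R_0^\dagger\mathcal R_0+\Delta)\epsilon$, which gives the ghost operator.

Finally, Eqs. (8) and (9) give

$$\mathcal R_0^\dagger\phi=\big(\tfrac12\partial_\mu h^\nu_{\ \nu}-\partial^\nu h_{\mu\nu},\ -\partial\cdot A\big),\qquad \mathcal R_0^\dagger\mathcal R_0=k^2.$$

These are the de Donder and Feynman gauge functions. In these gauges the quadratic part of $S_0+\frac12H_0(\mathcal R_0^\dagger\phi,\mathcal R_0^\dagger\phi)$ is $\frac12G_0(\phi,(k^2+m^2)\phi)$. Adding $\mu_s^2O$ gives Eq. (14).
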